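# Tight bounds for group-robust learning and for solving matrix games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We close the logarithmic gap in two basic min–max problems.

- Learning a model that is ε-optimal for the worst of k distributions takes Θ(ε⁻²(d + k log min{k, d/ε})) samples, where d measures the complexity of the model class.
- Solving an n×n zero-sum game to accuracy ε ≥ n^(−1/2+α) takes randomized time Θ(nε⁻²(log log n + log(1/ε))). For small constant ε this is Θ(n log log n), so the O(n log n) algorithm of Grigoriadis and Khachiyan (1995) is not optimal, and linear time is impossible.

In both problems the upper and lower bounds are new. The lower bounds develop the planting argument of Fearnley, Gairing, Goldberg and Savani.

## 1. Problems, prior work and results

Throughout, 0 < ε ≤ ε₀ for a small absolute constant ε₀, and 0 < δ ≤ 1/3. Algorithms are randomized, have worst-case budgets, and must succeed with probability at least 1−δ.

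### 1.1 Group distributionally robust optimization

We are given a compact convex set Θ and a loss ℓ(θ;z) ∈ [0,1] that is convex in θ. We may sample adaptively from unknown distributions P₁,…,P_k, called groups. Put

$$f_i(\theta)=\mathbb E_{z\sim P_i}\ell(\theta;z),\qquad \mathrm{OPT}=\min_\theta\max_i f_i(\theta).$$

The goal is to find θ with maxᵢ fᵢ(θ) ≤ OPT+ε. There are two standard settings.

- **(E)** Θ has Euclidean diameter at most D, in any dimension, and the loss is G-Lipschitz. Put d = D²G².
- **(F)** Θ is the set of distributions on a finite class H, and the loss is linear. Put d = log₂|H|. This is agnostic multi-distribution learning with a bounded loss.

The best known upper bound is O(ε⁻²(d + k log(k/δ))); see Haghtalab, Jordan and Zhao [HJZ], Soma et al. [SGGJ] and Zhang et al. [Z+]. Soma et al. prove the lower bound Ω(ε⁻²(d+k)) in setting (E), leaving a logarithmic gap.

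A lower bound with k log k is also quoted in multi-distribution learning [BHPQ, HJZ]. It uses classes whose dimension grows with k. Zhang et al. [Z+, Remark 3] discuss removing log k with a better adversarial bandit algorithm. Bacchiocchi, Cesari and Colomboni [BCC] recently showed that this factor is necessary for bandits against adaptive adversaries, which closes that route.

**Theorem 1.** For k ≥ 2 and d ≥ 1, the worst-case sample complexity in settings (E) and (F) is

$$\Theta\!\left(\frac{d+k\log\big(\min\{k,\,d/\varepsilon\}/\delta\big)}{\varepsilon^2}\right).$$

The lower bound in setting (F) assumes |H| ≥ 1/ε.

### 1.2 Matrix games

We have query access to the entries of A ∈ [−1,1]^{n×n}. An *ε-solution* is a pair of probability vectors x, y with

$$\max_i (Ay)_i-\min_j(x^\top A)_j\le\varepsilon .$$

Time is measured on a unit-cost real RAM with exp, log and random numbers.

Grigoriadis and Khachiyan [GK] find an ε-solution in time O(nε⁻² log n). To my knowledge this has remained the best classical sublinear bound, for queries as well as time. The best randomized lower bound I know is Ω(nε⁻²), which comes from finding one biased row. Clarkson, Hazan and Woodruff [CHW] have the same logarithmic gap for linear classification.

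**Theorem 2.**

(a) An ε-solution can be found with time and query complexity

$$O\!\left(\frac n{\varepsilon^2}\log\frac{\log n}{\varepsilon\delta}\right).$$

(b) Fix α ∈ (0,1/2). For large n, ε ≥ n^(−1/2+α) and δ ≥ 1/n, every algorithm needs

$$\Omega_\alpha\!\left(\frac n{\varepsilon^2}\log\frac{\log n}{\varepsilon\delta}\right)$$

queries. This holds even if it only has to find an ε-optimal strategy for the column player.

Thus the bound of [GK] is optimal for failure probability 1/n. For constant failure probability it can be improved whenever ε = n^(−o(1)).

### 1.3 Where the ideas come from

Fearnley, Gairing, Goldberg and Savani [FGGS, Section 3] prove a lower bound for deterministic payoff-query algorithms as follows. They force the column player's strategy to be spread out, so that the queried part of a rarely queried row carries little probability. They then rewrite the unqueried part to make that row a profitable deviation. They do not study the complexity of randomized zero-sum solvers or of group-robust learning.

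Against randomized algorithms the deviations must be planted in advance. We plant many faint ones, each of which a correct output must answer separately. Their argument is then applied to the posterior distribution. The cost is the logarithm of the number of deviations that can be answered independently. Requiring success on many hidden items also produces the logarithms in [BHPQ, BCC].

The algorithms use the converse principle. Random sampling of constraints, as in Clarkson [C] and Hazan–Koren [HK], ensures that only a few deviations are *ever* profitable. We do not know which ones, so we monitor all of them. But we need a union bound only over those few.

## 2. A monitoring lemma

Consider n indices and T rounds, with h = εT ≥ 1. Let (𝓕_t) be a filtration. In round t there is an 𝓕_t-measurable regret vector r_t ∈ [−1,1]ⁿ. There is also a random vector X_t ∈ [−1,1]ⁿ with E[X_t | 𝓕_t] = r_t. For an interval I of rounds, write r_I = Σ_{t∈I} r_t.

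Given an integer M ≥ 1, set

$$\Lambda=\ln(16M/\delta),\qquad q=\frac{16\Lambda}{\varepsilon^2T},$$

and assume q ≤ 1.

**The monitor.** In round t, read each X_t(i) with probability q, using fresh independent coins. Put r̂_t(i) = X_t(i)/q if it is read, and r̂_t(i) = 0 otherwise. The vector r̂_t is 𝓕_{t+1}-measurable. Maintain Page's cumulative-sum statistic [P]:

$$C_0(i)=0,\qquad C_t(i)=\max\{0,\;C_{t-1}(i)+\hat r_t(i)\}.$$

This is the maximum of r̂_I(i) over intervals I ending at t, including the empty one. *Flag* i the first time C_t(i) > 2h. Let K_t be the set flagged before round t.

Call i a *suspect* if r_I(i) > h for some interval I. The vectors r_t may depend on everything the monitor did earlier.

**Lemma 3.** With probability at least 1−δ/3, the monitor makes at most 32nΛ/ε² reads and the following implication holds. If

1. there are at most M suspects, and
2. r_{[s,T]}(i) ≤ h whenever i ∈ K_s,

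then r_{[1,T]}(i) ≤ 6h for all i, and |K_{T+1}| ≤ M + n/M.

*Proof.* Let τ be a stopping time and i an 𝓕_τ-measurable index. The sums

$$Z_t=\sum_{u=\tau}^t\big(\hat r_u(i)-r_u(i)\big)$$

form a martingale. Its increments have absolute value at most 2/q and conditional variance at most 1/q.

Put λ = εq/4. Since eˣ ≤ 1+x+x² for |x| ≤ 1, the processes exp(±λZ_t − λ²t/q) are supermartingales. The maximal inequality gives

$$\Pr\big[\max_t|Z_t|>h/2\big]\le 2e^{-\lambda h/2+\lambda^2T/q}=2e^{-\Lambda}=\frac{\delta}{8M}.\tag{1}$$

Outside this event, |r̂_I(i) − r_I(i)| ≤ h for every interval I ⊆ [τ,T]. In that case say that i is *accurate from τ*.

For a suspect i, let τᵢ be the first round that ends an interval with r_I(i) > h. Order the suspects by τᵢ, breaking ties by index. The time of the j-th suspect is a stopping time (infinite if there is none), and its identity is determined at that time.

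We exclude three bad events.

- One of the first M suspects i is not accurate from τᵢ. By (1), this has probability at most δ/8.
- More than n/M indices are not accurate from round 1. By (1) and Markov's inequality, this has probability at most δ/8.
- The number of reads exceeds twice its mean 16nΛ/ε². By Chernoff's bound, this has probability at most δ/16.

Now assume conditions 1 and 2. A flagged non-suspect is not accurate from round 1. Hence |K_{T+1}| ≤ M + n/M.

A non-suspect has total regret at most h. For a suspect i, the rounds before τᵢ contribute at most h. If i was flagged before τᵢ, the remaining rounds contribute at most h.

Otherwise let τ′ ≥ τᵢ be its flagging round, with τ′ = T+1 if it is never flagged. Then

$$r_{[\tau_i,\tau'-1]}(i)\le C_{\tau'-1}(i)+h\le 3h.$$

Round τ′ contributes at most 1, and later rounds contribute at most h. The total is at most 5h+1 ≤ 6h. ∎

The next two sections obtain error O(ε), which suffices after rescaling ε. Each algorithm is stopped if it exceeds its stated budget. This does not happen on its success event.

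## 3. The upper bound in Theorem 1

We use two standard results.

- In both settings there is an online algorithm with regret at most √(dT) on every sequence of T losses ℓ(·;z_t). It is online gradient descent [Zi] in (E), and Hedge [FS] in (F).
- Given s distributions on [0,1], *median elimination* [EMM] uses O(sε⁻² log(1/δ′)) samples. With probability at least 1−δ′, it returns one whose mean is within ε of the largest.

For a large constant C, set

$$T=\left\lceil C\varepsilon^{-2}\Big(d+\ln\frac1{\varepsilon\delta}\Big)\right\rceil,\qquad U=\lceil T\ln(8T/\delta)\rceil,\qquad M=UT.$$

Then q ≤ 1 and ln(MT/δ) = O(log(d/(εδ))).

If k < MT, the known bound O(ε⁻²(d + k log(k/δ))) already proves the claim. So assume k ≥ MT, in which case min{k, d/ε} = d/ε.

**Algorithm.** Run the monitor on the k groups. In each round t = 1,…,T:

1. Get θ_t from the online algorithm.
2. Form S_t from ⌈k/T⌉ independent uniformly random groups.
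3. Run median elimination on the losses of θ_t in the groups S_t ∪ K_t, with δ′ = δ/(8T). Let a_t be the result.
4. Draw a fresh z_t from P_{a_t} and give ℓ(·;z_t) to the online algorithm.
5. When the monitor reads index i, draw a fresh z from Pᵢ and return X_t(i) = ℓ(θ_t;z) − ℓ(θ_t;z_t).

Output the average θ̄ of the θ_t.

**Correctness.** Let 𝓕_t be the history through step 3 of round t. Then r_t(i) = fᵢ(θ_t) − f_{a_t}(θ_t).

The set S_t misses the U groups with largest fᵢ(θ_t) with probability at most e^(−U/T) ≤ δ/(8T). So with probability at least 1−δ/4, in every round S_t meets these groups and median elimination succeeds.

On that event, at most U groups have r_t(i) > ε in any one round, and none of them is in K_t. Every suspect has r_t(i) > ε in some round. Both conditions of Lemma 3 therefore hold.

Let θ\* be optimal. By Azuma's inequality and the regret bound, with probability at least 1−δ/4,

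$$\sum_t\big(f_{a_t}(\theta_t)-f_{a_t}(\theta^*)\big)\le\sqrt{dT}+h\le2h.$$

Combine this with Lemma 3 and convexity. With probability at least 1−δ, every i satisfies

$$Tf_i(\bar\theta)\le\sum_t f_{a_t}(\theta_t)+6h\le T\cdot\mathrm{OPT}+8\varepsilon T.$$

**Cost.** On the same event, |K_t| ≤ M + k/M ≤ 2k/T. Step 3 thus uses O(kε⁻² log(T/δ)) samples over all rounds, as does step 5. Step 4 uses T samples. This proves the upper bound. ∎

## 4. Proof of Theorem 2(a)

Consider online learning with n actions. A gain vector g_t ∈ [0,1]ⁿ is fixed at the start of round t and may depend on the whole past. The learner picks a_t. It may read individual entries of earlier gain vectors at any time, and entries of g_t after picking a_t.

**Proposition 4.** Let T = ⌈Cε⁻² ln(n/(εδ))⌉ for a large constant C. There is a learner using O(nε⁻² log(T/δ) + T⁷) time and reads such that, with probability at least 1−δ/2,

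$$\max_i\sum_t g_t(i)-\sum_t g_t(a_t)\le7\varepsilon T.$$

*Proof.* Run the monitor with M = T⁵. For large C we have q ≤ 1.

*An auxiliary algorithm.* For nonempty S ⊆ [n], consider the fixed-share algorithm [HW] on the growing sets V_u = S ∪ K_u. Its first distribution w₁^S is uniform on V₁, and

$$w^S_{u+1}(i)=\Big(1-\frac1T\Big)\frac{w^S_u(i)e^{2\varepsilon g_u(i)}}{W_u}+\frac{\mathbf 1[i\in V_{u+1}]}{T|V_{u+1}|},\qquad W_u=\sum_jw_u^S(j)e^{2\varepsilon g_u(j)}.$$

Let I = [s,t] and i ∈ V_s. We have w_s^S(i) ≥ 1/(Tn) and (1−1/T)^(T−1) ≥ 1/e. Hence

$$1\ge\frac1{eTn}\prod_{u\in I}\frac{e^{2\varepsilon g_u(i)}}{W_u}.$$

Hoeffding's lemma gives ln W_u ≤ 2ε⟨w_u^S, g_u⟩ + ε²/2. Therefore

$$\sum_{u\in I}\big(g_u(i)-\langle w_u^S,g_u\rangle\big)\le\frac{\ln(eTn)}{2\varepsilon}+\frac{\varepsilon T}4\le\frac h2.\tag{2}$$

*The learner.* In round t, form a fresh set S_t from ⌈n/T²⌉ independent uniform actions. Compute w_t^{S_t} by replaying the recursion from round 1, reading the past gains it needs. Draw a_t from this distribution. Give the monitor access to X_t(i) = g_t(i) − g_t(a_t).

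Let 𝓕_t contain the past and g_t. Conditionally on 𝓕_t, the action a_t has law p_t = E_S[w_t^S], where S is an independent set distributed like S_t. Thus r_t(i) = g_t(i) − ⟨p_t, g_t⟩.

*Both conditions of Lemma 3 always hold.* Fix any realized sequence (g_t, K_t), t ≤ T. Inequality (2) holds for every S on this sequence. Averaging it over S gives condition 2.

For condition 1, fix an interval I. Let B_I = {i : r_I(i) > h} and π = Pr_S[S ∩ B_I = ∅]. The quantity

$$Y(S)=\sum_{t\in I}\langle w_t^S-p_t,g_t\rangle$$

has mean zero over S and is always at least −T. By (2), it is at least h/2 whenever S meets B_I. So 0 ≥ (1−π)εT/2 − πT, which gives π ≥ ε/3.

On the other hand, π ≤ exp(−|B_I|/T²). Hence |B_I| ≤ T² ln(3/ε) ≤ T³. There are at most T² intervals, so there are at most T⁵ suspects.

*Regret.* Lemma 3 bounds the regret of the distributions p_t by 6h. By Azuma's inequality, passing to the sampled actions adds at most h, except with probability δ/6.

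*Cost.* On the event of Lemma 3, all replays together take time

$$O\big(T^2(\lceil n/T^2\rceil+T^5+n/T^5)\big)=O(n+T^7).$$

The monitor finds its next read by drawing a geometric random variable, and C_t(i) changes only when i is read. After O(n) initialization, it spends constant time per read. ∎

**Solving the game.** Rescale A to [0,1]. Run two such learners, which draw a row i_t and a column j_t independently given the past. Their gains are g_t(i) = A(i, j_t) and g′_t(j) = 1 − A(i_t, j).

Proposition 4 applies to each learner, because the opponent's draw can be regarded as made first. The two regrets sum to T times the duality gap of the empirical strategies. So the gap is at most 14ε with probability at least 1−δ.

We have log(T/δ) = O(log(log n/(εδ))), so this proves the claim when n ≥ T⁷.

When n < T⁷, let both players instead sample from w_t^{[n]}, maintained explicitly. By (2) and Azuma's inequality the gap is again O(ε). The time is O(nT), which is O(nε⁻² log(T/δ)) because log n = O(log T). ∎

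## 5. Planting many faint deviations

Both lower bounds use the following experiment. There are N *test indices*, divided into R classes of equal even size. Index i has a known class c(i) and a known sign σᵢ ∈ {±1}. Half of each class has each sign.

Independently, each index is *special* with probability p = κ/N, and *ordinary* otherwise. A *collision* occurs if some class contains two special indices. Its probability is at most κ²/R.

An algorithm observes indices adaptively. An observation of i is a fresh ±1 variable. Its mean is a known number μ ∈ [−1/2, 1/2] if i is ordinary, and μ+2γ if i is special. Here 0 < γ ≤ 1/10, and μ may vary between observations. Put B = ⌊γ⁻²⌋.

The *transcript* consists of the observations, the algorithm's coins and any independent side information. Its likelihood factors over the indices. So the indices remain independent given the transcript.

For an integer L, call i *unresolved* if it was observed at most LB times and its posterior probability of being special is at least pe^(−9L).

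**Lemma 5.** Suppose L ≥ 6, p ≤ 1/400, and at most NLB/16 observations are made. With probability at least 0.96, all but at most 3N/16 indices are ordinary and unresolved.

*Proof.* Let nᵢ count the observations of i. Let ρᵢ be their likelihood ratio, special against ordinary. If Q₀ and Q₁ are the ordinary and special laws of one observation, then

$$\mathbb E_{Q_0}\frac{Q_0}{Q_1}=1+\frac{4\gamma^2}{1-(\mu+2\gamma)^2}\le e^{8\gamma^2}.$$

Given that i is ordinary, ρᵢ⁻¹ exp(−8γ²nᵢ) is therefore a supermartingale starting at 1. Markov's inequality gives

$$\Pr[n_i\le LB,\ \rho_i<e^{-9L}\mid i\text{ ordinary}]\le e^{-L}.$$

The expected number of indices that are special or satisfy this event is at most N(p+e^(−L)) ≤ N/200. With probability at least 0.96 there are at most N/8 of them. At most N/16 further indices have nᵢ > LB.

Every remaining index has posterior probability

$$\frac{p\rho_i}{1-p+p\rho_i}\ge p\min\{1,\rho_i\}\ge pe^{-9L}.\qquad∎$$

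**Lemma 6.** Suppose L ≥ 6 and max{R, 1/δ} ≥ e^(21L). There is a κ with 0 < κ/N ≤ 1/400 such that

$$\delta+\kappa^2/R+e^{-20L}<0.8\big(1-\exp(-\kappa e^{-9L}/8)\big).\tag{3}$$

*Proof.* If R ≥ e^(21L), take κ = e^(10L). Then κ/N ≤ e^(−11L). The left side is below 0.34 and the right side is above 0.79.

Otherwise δ ≤ e^(−21L), and we take κ = e^(−10L). The left side is at most 3e^(−20L), and the right side is at least e^(−19L)/20. Since e^L > 60, (3) follows. ∎

The next lemma lets one distribution answer a planted deviation in every class. A *character* of {±1}^b is a product of some of the coordinates. Distinct characters are orthogonal.

**Lemma 7.** Suppose R < 2^b and R ≤ max{b, 1/(2γ)}. There are characters χ₁,…,χ_R such that, for every s ∈ {±1}^R, some distribution y^s on {±1}^b satisfies

$$\mathbb E_{y^s}\chi_c=-2\gamma s_c\quad\text{for all }c.$$

Moreover, ‖y^s‖₂² ≤ 2^(1−b) if R ≤ 1/(2γ), and ‖y^s‖₂² ≤ 2^(−0.9b) otherwise.

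*Proof.* If R ≤ 1/(2γ), take any distinct nonconstant characters and put

$$y^s=2^{-b}\Big(1-2\gamma\sum_c s_c\chi_c\Big).$$

Its squared norm is 2^(−b)(1+4γ²R) ≤ 2^(1−b).

Otherwise R ≤ b. Take the first R coordinates and put

$$y^s=2^{-b}\prod_c(1-2\gamma s_c\chi_c).$$

Its squared norm is 2^(−b)(1+4γ²)^R ≤ 2^(−0.9b).

Both functions are nonnegative. Orthogonality gives total mass 1 and the stated means. ∎

## 6. The lower bound in Theorem 1

Put b = ⌊d⌋.

**The term d/ε².** This is classical and holds with identical groups. Use Θ = [−1,1]^b in (E). In (F), use distributions on {±1}^b, with θ denoting the mean vector.

A sample is (j,z), where j is uniform in [b] and z = ±1 has mean 100εv_j for an unknown v ∈ {±1}^b. The loss is (1−zθ_j)/2. An ε-optimal θ gets at most a 1/50 fraction of the signs of v wrong. A successful algorithm therefore has expected error fraction below 0.36. By Assouad's lemma, this requires Ω(b/ε²) samples.

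**The term in k.** Set

$$\gamma=8\varepsilon,\qquad R=\Big\lfloor\min\Big\{\frac k2,\ \max\Big\{b,\frac1{2\gamma}\Big\}\Big\}\Big\rfloor,\qquad N=2R\Big\lfloor \frac k{2R}\Big\rfloor\ge \frac k2,$$

$$L=\Big\lfloor\tfrac1{21}\ln\max\{R,1/\delta\}\Big\rfloor.$$

If L < 6 and ε₀ is small enough, then k and 1/δ are bounded by constants, and the term d/ε² suffices. So assume L ≥ 6. Then L = Ω(log(min{k, d/ε}/δ)). Choose κ by Lemma 6.

We need linear functions u₁,…,u_R : Θ → [−1,1] that jointly attain every vector −2γs with s ∈ {±1}^R.

- In (E), take Θ = [−2γ, 2γ]^R and u_c(θ) = θ_c.
- In (F), take H = {±1}^b, padded with duplicates, and u_c(θ) = E_θ χ_c. Lemma 7 applies because |H| ≥ 1/ε implies R < 2^b.

The first N groups are the test indices. The others have loss zero. A sample from test group i is (i,z), where z = ±1 has mean 0 if i is ordinary and 2γ if i is special. Define

$$\ell(\theta;(i,z))=\frac12+\frac14\Big(\frac{\sigma_i u_{c(i)}(\theta)}2+z\Big).$$

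In (E), the squared product of the diameter and the Lipschitz constant is γ²R/4 ≤ d. Rescaling θ gives any prescribed D and G.

Suppose there is no collision. Let s_c be the sign of the special index in class c, or +1 if there is none. A model with u = −2γs shows that OPT ≤ 1/2 + γ/4.

Call i *exposed* if the output θ satisfies σᵢu_{c(i)}(θ) ≥ 0. An exposed special group has expected loss at least 1/2 + γ/2, which exceeds this bound by 2ε. For a correct algorithm, therefore,

$$\Pr[\text{some exposed index is special}]\le\delta+\kappa^2/R.$$

Now suppose the algorithm uses at most NLB/16 samples. At least N/2 indices are exposed. By Lemma 5, with probability at least 0.96, at least N/4 indices are both exposed and unresolved. Both properties are determined by the transcript. Posterior independence gives

$$\Pr[\text{some exposed index is special}]\ge0.96\big(1-\exp(-\kappa e^{-9L}/4)\big).$$

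This contradicts (3). Hence more than NLB/16 = Ω(kL/ε²) samples are needed. ∎

## 7. Proof of Theorem 2(b)

A fixed matrix poses an extra difficulty: the output could concentrate on entries that the algorithm has already read. Following [FGGS], we prevent this by forcing the output to be spread out.

### The instance

Let N = 2^b satisfy n/4 < N ≤ n/2. We build a 2N×N matrix. Duplicating rows and columns turns it into an equivalent n×n instance.

Let γ = C₀ε for a large absolute constant C₀, and take ε₀ ≤ 1/(10C₀). Let R be the largest power of two not exceeding max{b, 1/(2γ)}. Put

$$L=\Big\lfloor\frac\alpha{25}\ln\max\{R,1/\delta\}\Big\rfloor .$$

For large n, the number 2R divides N, and

$$L\ge6,\qquad e^L\le n^{\alpha/25},\qquad LB\le N,\qquad 3/N\le e^{-20L}.$$

Also L = Ω_α(log(log n/(εδ))). Choose κ by Lemma 6.

Index the columns by {±1}^b and take the characters of Lemma 7. There are two kinds of rows.

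- **N test rows.** Put μ_{ij} = σᵢχ_{c(i)}(j)/2. Given the special set, the entries are independent ±1 variables. Their means are μ_{ij} in ordinary rows and μ_{ij}+2γ in special rows.
- **N guard rows.** Their entries are γ + Γ_{ij}/2, where the Γ_{ij} are independent uniform signs. We reveal Γ to the algorithm for free.

Suppose an algorithm makes at most NLB/16 queries, without repetition, and finds an ε-optimal column strategy with probability at least 1−δ. We derive a contradiction.

Replace its output by the empirical distribution y of m = ⌈4ε⁻² ln(2N)⌉ samples from that output. This takes no queries. By Hoeffding's inequality, with probability at least 1−1/N no row's payoff increases by more than ε. We include these sampling coins in the transcript, so the transcript determines y.

Call y *spread* if

$$\|y\|_2\le12\varepsilon\qquad\text{and}\qquad y(J)\le1/8\ \text{ for every set }J\text{ of at most }LB\text{ columns}.$$

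Let 𝒲 be the event that y is spread and Aᵢy ≤ γ+3ε for every test row i. We bound its probability from both sides.

### Step 1: the value is at most γ+ε

Suppose there is no collision, and choose s as in Section 6. Given the special set, every row has expected payoff at most γ against y^s. By Hoeffding's inequality, some row exceeds γ+ε with probability at most

$$2N\exp\big(-\varepsilon^2/(2\|y^s\|_2^2)\big).$$

In the first case of Lemma 7, ε²/‖y^s‖₂² ≥ n^(2α)/8. In the second case, 1/(2γ) < b, so this ratio is Ω(N^0.9/b²). In both cases the probability is at most 1/N for large n.

### Step 2: the guards force spreading

Let v be a vector of independent uniform signs, and let a be a fixed vector. Since E⟨v,a⟩⁴ ≤ 3‖a‖₂⁴, the Paley–Zygmund inequality and symmetry give

$$\Pr\big[\langle v,a\rangle\ge\|a\|_2/2\big]\ge3/32.\tag{4}$$

We apply this blockwise, as in Montgomery-Smith [M]. Fix a distribution y, and split the set J of its LB heaviest columns into L blocks of size B. The Euclidean norm of each block is at least its mass divided by √B.

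Require the event in (4) on every block, and a nonnegative contribution outside J. These events are independent, so

$$\Pr\Big[\langle v,y\rangle\ge\frac{y(J)}{2\sqrt B}\Big]\ge\frac12\Big(\frac3{32}\Big)^L\ge\frac12n^{-\alpha/10}.$$

For this fixed y, the inequality

$$\max_i\Gamma_iy\ \ge\ \max\Big\{\frac{\|y\|_2}2,\ \frac{y(J)}{2\sqrt B}\Big\}\tag{5}$$

therefore fails with probability at most 2exp(−Nn^(−α/10)/2).

There are at most N^m = exp(O(n^(1−2α) log² n)) empirical distributions of m columns. So with probability at least 1−1/N, inequality (5) holds for all of them.

Suppose the algorithm, the sampling and Step 1 all succeed. Then every row has payoff at most γ+3ε against y. In particular maxᵢ Γᵢy ≤ 6ε. By (5),

$$\|y\|_2\le12\varepsilon,\qquad y(J)\le12\varepsilon\sqrt B\le12/C_0\le1/8.$$

We conclude that

$$\Pr[\mathcal W^c]\le\delta+\kappa^2/R+3/N.\tag{6}$$

### Step 3: the queried entries give little help

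Let Jᵢ be the set of columns queried in test row i. Define

$$\beta_i=\sum_{j\in J_i}y_j(A_{ij}-\mu_{ij}).$$

This is determined by the transcript.

Let Z be the N×N matrix of test entries minus their means given the special set. Conditionally on that set, its entries are independent, centered and bounded by 2. The standard operator-norm bound for such matrices [V, Theorem 4.4.5] gives E‖Z‖² ≤ C₁N for an absolute constant C₁.

Given the transcript and the special set, the unqueried entries keep their original independent laws. So for an ordinary row,

$$\beta_i=\mathbb E[Z_iy\mid\text{transcript, special set}].$$

Jensen's inequality gives

$$\mathbb E\Big[\mathbf 1_{y\text{ spread}}\sum_{i\text{ ordinary}}\beta_i^2\Big]\le\mathbb E\big[\mathbf 1_{y\text{ spread}}\|Zy\|_2^2\big]\le144\,C_1\varepsilon^2N.$$

If more than N/16 ordinary rows have βᵢ < −γ/4, the sum exceeds Nγ²/256. By Markov's inequality, for large C₀ this happens together with y being spread with probability at most 0.1.

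### Step 4: a deviation hides in the unqueried entries

Call a test row *vulnerable* if it is unresolved, μᵢy ≥ 0, and βᵢ ≥ −γ/4. This property is determined by the transcript.

At least N/2 test rows have μᵢy ≥ 0. By Lemma 5 and Step 3, with probability at least 0.8 one of the following holds:

- y is not spread, so 𝒲 fails; or
- y is spread and at least N/2 − 3N/16 − N/16 = N/4 rows are vulnerable.

Fix a transcript of the second kind and a vulnerable row i. Since |Jᵢ| ≤ LB, we have y(Jᵢ) ≤ 1/8. Conditionally on i being special, Aᵢy has mean

$$\mu_iy+\beta_i+2\gamma\big(1-y(J_i)\big)\ge-\frac\gamma4+\frac{7\gamma}4=\frac{3\gamma}2.$$

Its variance is at most ‖y‖₂² ≤ 144ε². For large C₀, Chebyshev's inequality shows that it exceeds γ+3ε with probability at least 1/2.

So each vulnerable row violates 𝒲 with posterior probability at least pe^(−9L)/2. The test rows, including their unqueried entries, are independent given the transcript. Hence

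$$\Pr[\mathcal W^c]\ge0.8\big(1-\exp(-\kappa e^{-9L}/8)\big).\tag{7}$$

Since 3/N ≤ e^(−20L), inequalities (6) and (7) contradict (3). The algorithm must therefore make more than

$$\frac{NLB}{16}=\Omega_\alpha\!\left(\frac n{\varepsilon^2}\log\frac{\log n}{\varepsilon\delta}\right)$$

queries. ∎

## 8. Scope

The results are asymptotic, and the constants have not been optimized. Theorem 2(b) does not cover ε = n^(−1/2+o(1)), where the cost approaches that of reading the whole matrix. Theorem 1 does not address the additional logarithmic factors for infinite classes of bounded VC dimension.

## References

- [BCC] F. Bacchiocchi, T. Cesari, R. Colomboni. An efficient minimax-optimal algorithm for adversarial m-set bandits. arXiv:2608.12231, 2026.
- [BHPQ] A. Blum, N. Haghtalab, A. Procaccia, M. Qiao. Collaborative PAC learning. NeurIPS 2017.
- [C] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM, 1995.
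- [CHW] K. Clarkson, E. Hazan, D. Woodruff. Sublinear optimization for machine learning. J. ACM, 2012. arXiv:1010.4408.
- [EMM] E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. JMLR, 2006.
- [FGGS] J. Fearnley, M. Gairing, P. Goldberg, R. Savani. Learning equilibria of games via payoff queries. EC 2013; JMLR, 2015.
- [FS] Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. Games and Economic Behavior, 1999.
- [GK] M. Grigoriadis, L. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. Operations Research Letters, 1995.
- [HJZ] N. Haghtalab, M. Jordan, E. Zhao. On-demand sampling: learning optimally from multiple distributions. NeurIPS 2022. arXiv:2210.12529.
- [HK] E. Hazan, T. Koren. The computational power of optimization in online learning. STOC 2016.
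- [HW] M. Herbster, M. Warmuth. Tracking the best expert. Machine Learning, 1998.
- [M] S. Montgomery-Smith. The distribution of Rademacher sums. Proc. AMS, 1990.
- [P] E. Page. Continuous inspection schemes. Biometrika, 1954.
- [SGGJ] T. Soma, K. Gatmiry, S. Gupta, S. Jegelka. Near-optimal algorithms for group distributionally robust optimization and beyond. arXiv:2212.13669.
- [V] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
- [Z+] L. Zhang, H. Bai, P. Zhao, T. Yang, Z.-H. Zhou. Stochastic approximation approaches to group distributionally robust optimization and beyond. arXiv:2302.09267.
- [Zi] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
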